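\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\oC}{\overline{C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Tensor ideals of tilting modules via the character ring.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Fix a complex simple Lie algebra $\fg$, with weight lattice $X$, dominant
weights $X_+$, roots $R\supset R_+$, Weyl group $W_f$ and Coxeter number $h$.
Fix also an odd integer $l>h$, prime to $3$ in type $G_2$. We write $\cQ$ for
the category of tilting modules (finite dimensional, of type {\bf 1}) over
Lusztig's quantum group $U_q$ at a primitive complex $l$-th root of unity. The
Weyl module and the indecomposable tilting module of highest weight
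$\mu\in X_+$ are $V(\mu)$ and $Q(\mu)$. A {\em tensor ideal} is a full additive
subcategory of $\cQ$ stable under taking direct summands and under tensoring
with any object of $\cQ$.

The affine Weyl group $W=W_f\ltimes l\BZ R$ acts on $X\otimes\BR$ by
$w\cdot\mu=w(\mu+\rho)-\rho$, where $2\rho$ is the sum of the positive roots.
Put
$$
C=\{\mu\in X\otimes\BR\mid 0<\langle\mu+\rho,\alpha^\vee\rangle<l
\ \mbox{ for }\alpha\in R_+\}.
$$
Let $\oC$ be the set of weights in the closure of $C$, let $\oC_w=w\cdot\oC$,
and let $W^f$ consist of the shortest elements of the cosets $W_fw$.

Andersen \cite{A1} showed that the negligible tilting modules form a tensor
ideal. Ostrik \cite{O1} found one tensor ideal for every right
Kazhdan--Lusztig cell in $W^f$. To state his result, call $\Omega\subset W$
{\em closed} if $x\in\Omega$ and $y\le_Rx$ imply $y\in\Omega$. Here $\le_R$ is
the right preorder of \cite{KL}, in which $1$ is maximal.

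{\bf Main Theorem.} {\em For every closed $\Omega\subset W$, the direct sums of
the modules $Q(\mu)$ with $\mu\in X_+\cap\bigcup_{w\in\Omega}\oC_w$ form a
tensor ideal $\cQ_\Omega$ of $\cQ$.}

The ideal $\cQ_{\le A}$ of \cite{O1} is the case $\Omega=\{w\mid w\le_RA\}$.

The proof in \cite{O1} works block by block. It maps every block to the
antispherical module, computes by a count of cosets how a tensor product acts
between any two blocks, and compares singular and regular blocks by
translation functors. The later treatments known to us, \cite{A2} and
\cite[\S7]{AHR}, quote this theorem or adapt its proof to characteristic $p$.

In this note we write down the ideal for all blocks at once. The group $W$ acts
on $\BQ[X]$, and Weyl's formula defines a map $\chi$ from $\BQ[X]$ to the
character ring $\cA$. Both are $\cA$-linear. Hence
$$
\chi(I\cdot\BQ[X])
$$
is an ideal of $\cA$ for {\em every} subspace $I\subset\BQ W$. If $I$ is spanned
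by the Kazhdan--Lusztig elements indexed by $\Omega$, the tilting character
formula shows that this ideal is the span of the characters of $\cQ_\Omega$.
That is the whole argument. The action of a tensor product between two general
blocks is never computed, and the theorem of Lusztig and Xi on canonical cells
is not needed.

We keep the one deep input of \cite{O1}, Soergel's character formula for the
principal block (\ref{soergel}), and we do not know how to avoid it. Our
argument uses the formula for all weights (\ref{walls}). This extension is
known, see \cite[\S7]{S1} and, for algebraic groups, \cite[II.E.11]{J}. A
reader who grants it can omit \ref{length} and \ref{transl}. We prove it all
the same, so that nothing about singular weights is assumed beyond the linkage
principle. The proof is the usual passage onto a wall and back, done with
characters. One Euclidean inequality, a form of \cite[II.7.7]{J}, takes the
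place of the theory of translation functors.

The linearity of $\chi$ is Brauer's classical formula. The functions
$\mu\mapsto\chi(a\cdot e^\mu)$, $a\in\BQ W$, are affine analogues of the coherent
families used for real groups, see \cite[Ch.~7]{V}. Ostrik \cite{O2} uses such
expressions at regular weights to compute dimensions.

\section{Preliminaries.}

\subsection{}\label{alcoves}
We use the standard geometry of alcoves \cite[Ch.~4]{H}. The reflections in the
walls of $C$ form a set $S$ of Coxeter generators of $W$, with Bruhat order
$\le$. For a reflection $t$, one has $tz>z$ exactly when the hyperplane of $t$
does not separate $C$ from $z\cdot C$. In particular $x\in W^f$ exactly when
$x\cdot C+\rho$ lies in the dominant chamber. Since $l>h$, we have $0\in C$.

Each $W$-orbit in $X$ meets $\oC$ once. The stabilizer $W_\lambda$ of
$\lambda\in\oC$ is finite and is generated by $S\cap W_\lambda$. Let $D_\lambda$
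be the set of longest elements of the cosets $xW_\lambda$, that is, the set of
$x$ with $xs<x$ for all $s\in S\cap W_\lambda$. Put
$\sigma_\lambda=\sum_{u\in W_\lambda}u\in\BQ W$.

For $x\in D_\lambda$ we have
\begin{equation}\label{dom}
x\cdot\lambda\in X_+\iff x\in W^f.
\end{equation}
Indeed, if $x\cdot\lambda+\rho$ is strictly dominant, then $x\cdot C+\rho$ lies in
the dominant chamber. Conversely, let $x\in W^f$. Then $x\cdot\lambda+\rho$ is
dominant. If some $s\in S\cap W_f$ fixed $x\cdot\lambda$, then $sx$ would be an
element of $xW_\lambda$ longer than $x$, which is impossible.

\subsection{}\label{length}
Choose a $W_f$-invariant Euclidean norm on $X\otimes\BR$.

{\bf Lemma.} {\em If $\lambda\in\oC$ and $z\le y$, then either
$z\cdot\lambda=y\cdot\lambda$ or $|z\cdot\lambda|<|y\cdot\lambda|$.}

{\bf Proof.} It suffices to treat $y=tz>z$ with $t$ a reflection. Then
$z\cdot\lambda$ lies either on the hyperplane of $t$ or on the same side of it as
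$0\in C$. In the second case $t$ moves it farther from $0$. $\square$

\subsection{}\label{tilting}
Let $\BQ[X]$ be the group algebra of $X$, with basis $e^\mu$, and let $\cA$ be
the subring of invariants for the linear action of $W_f$. The $\ch V(\mu)$,
$\mu\in X_+$, are a basis of $\cA$. Thus
$\cA=\bigoplus_{\lambda\in\oC}\cA_\lambda$, where $\cA_\lambda$ is spanned by the
$\ch V(\mu)$ with $\mu\in X_+\cap W\cdot\lambda$. The following facts are
standard, see \cite[\S2]{A1}, \cite{P} and \cite[\S8]{APW}.

{\bf Theorem.} (i) {\em Tensor products and duals of tilting modules are
tilting, and every tilting module is a direct sum of modules $Q(\mu)$.}

(ii) {\em The difference $\ch Q(\mu)-\ch V(\mu)$ is a combination of the
$\ch V(\nu)$ with $\nu\in X_+$ strictly below $\mu$ in the dominance order.}

(iii) (Linkage principle.) {\em If $\lambda\in\oC$ and
$\mu\in X_+\cap W\cdot\lambda$, then $\ch Q(\mu)\in\cA_\lambda$.}

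The weights $\nu$ in (ii) satisfy $|\nu|<|\mu|$. Hence all weights of $Q(\mu)$
have norm at most $|\mu|$. By (ii), the $\ch Q(\mu)$ are another basis of $\cA$.
Call an element of $\cA$ {\em effective} if its coordinates in this basis are
nonnegative. By (i) and (iii), products of effective elements are effective,
and so are their components in the $\cA_\lambda$.

\section{Construction of ideals in the character ring.}

\subsection{}\label{chi}
Make $\BQ[X]$ a left $\BQ W$-module by $w\cdot e^\mu=e^{w\cdot\mu}$. Put
$\varepsilon=\sum_{w\in W_f}\sgn(w)w$ and
$$
\chi(p)=\frac{\varepsilon\cdot p}{\varepsilon\cdot e^0},\qquad p\in\BQ[X].
$$
Weyl's formula says that $\chi(e^\mu)=\ch V(\mu)$ for $\mu\in X_+$. Moreover
$\chi(w\cdot p)=\sgn(w)\chi(p)$ for $w\in W_f$. So $\chi(e^\mu)$ is either $0$ or
$\pm\ch V(\nu)$ with $\nu\in X_+\cap W_f\cdot\mu$. In particular $\chi$ maps
$\BQ W\cdot e^\lambda$ onto $\cA_\lambda$ for each $\lambda\in\oC$.

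\subsection{}\label{linear}
{\bf Lemma.} {\em For $a\in\BQ W$, $p\in\BQ[X]$ and $g\in\cA$ we have
$$
\chi(a\cdot p)\,g=\chi(a\cdot(pg)).
$$
Hence $\chi(I\cdot\BQ[X])$ is an ideal of $\cA$ for every subspace
$I\subset\BQ W$.}

{\bf Proof.} If $\overline w\in W_f$ is the linear part of $w\in W$, then
$w\cdot(\mu+\omega)=w\cdot\mu+\overline w\omega$. Since $g$ is $W_f$-invariant,
this gives $w\cdot(pg)=(w\cdot p)g$. So multiplication by $g$ commutes with
$\BQ W$, and in particular with $\varepsilon a$. $\square$

\section{Characters of tilting modules.}

\subsection{}\label{KL}
Let $c_x=\sum_{z\le x}P_{z,x}(1)z$, $x\in W$, be the Kazhdan--Lusztig basis of
$\BQ W$; here $P_{x,x}=1$. We need its multiplication rule
\cite[\S\S1--2]{KL}. Let $s\in S$.
\begin{itemize}
\item If $xs<x$, then $c_xs=c_x$. If $sx<x$, then $sc_x=c_x$.
\item If $xs>x$, then $c_x(1+s)$ is $c_{xs}$ plus a combination of the $c_z$ with
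$z<x$ and $zs<z$.
\end{itemize}
If $x\notin W^f$, then $sx<x$ for some $s\in S\cap W_f$, and $\chi(s\cdot p)=-\chi(p)$
gives
\begin{equation}\label{vanish}
\chi(c_x\cdot p)=0\qquad(x\notin W^f,\ p\in\BQ[X]).
\end{equation}
Also, only $c_z$ with $zs<z$ occur in elements of $\BQ W(1+s)$. As
$2\sigma_\lambda=\sigma_\lambda(1+s)$ for all $s\in S\cap W_\lambda$, we get
\begin{equation}\label{inv}
\BQ W\sigma_\lambda\subset\operatorname{span}\{c_y\mid y\in D_\lambda\}.
\end{equation}

\subsection{}\label{soergel}
Soergel formulated the next statement in \cite[\S7]{S1} and proved it in
\cite{S2}. We use it in the form, and for the values of $l$, in which it is
used in \cite[4.3]{O1}.

{\bf Theorem.} {\em $\ch Q(x\cdot0)=\chi(c_x\cdot e^0)$ for all $x\in W^f$.}

\subsection{}\label{transl}
Let $\lambda\in\oC$. Let $E$ be the indecomposable tilting module whose highest
weight is conjugate to $\lambda$ under the linear action of $W_f$.

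{\bf Lemma.} {\em Let $a\in\BQ W$.}

(i) {\em The $\cA_\lambda$-component of $\chi(a\cdot e^0)\ch E$ is
$\chi(a\cdot e^\lambda)$.}

(ii) {\em The $\cA_0$-component of $\chi(a\cdot e^\lambda)\ch E^*$ is
$\chi(a\sigma_\lambda\cdot e^0)$.}

{\bf Proof.} By \ref{linear} and \ref{chi}, we only have to find the terms of
$\ch E$ with exponent in $W\cdot\lambda$, and the terms of $e^\lambda\ch E^*$ with
exponent in $W\cdot0$. The weight $\lambda$ has multiplicity one in $E$, and no
weight of $E$ has larger norm. By Lemma \ref{length}, applied to $1\le z$, the
multiplicity of $z\cdot\lambda$ in $E$ is therefore $1$ for $z\in W_\lambda$ and
$0$ otherwise. This proves (i). The coefficient of $e^{z\cdot0}$ in
$e^\lambda\ch E^*$ is the multiplicity in $E$ of
$\lambda-z\cdot0=\overline z(z^{-1}\cdot\lambda)$, which is again $1$ for
$z\in W_\lambda$ and $0$ otherwise. As $0$ has trivial stabilizer, (ii) follows.
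$\square$

\subsection{}\label{walls}
{\bf Proposition.} {\em Let $\lambda\in\oC$ and $x\in D_\lambda$. Then
$\chi(c_x\cdot e^\lambda)$ equals $|W_\lambda|\ch Q(x\cdot\lambda)$ if
$x\cdot\lambda\in X_+$, and $0$ otherwise.}

{\bf Proof.} The second case follows from (\ref{dom}) and (\ref{vanish}). Let
$\mu=x\cdot\lambda\in X_+$. By the linkage principle
$\ch Q(\mu)=\chi(a\cdot e^\lambda)$ for some $a\in\BQ W$. Write
$a\sigma_\lambda=\sum_ym_yc_y$. By (\ref{inv}), (\ref{vanish}) and \ref{soergel},
$$
\chi(a\sigma_\lambda\cdot e^0)=\sum_ym_y\ch Q(y\cdot0),\qquad
|W_\lambda|\ch Q(\mu)=\sum_ym_y\,\chi(c_y\cdot e^\lambda),
$$
with both sums over $y\in D_\lambda\cap W^f$. The first sum is effective by
\ref{transl}(ii), so these $m_y$ are nonnegative. Each $\chi(c_y\cdot e^\lambda)$
is effective by \ref{soergel} and \ref{transl}(i). The second sum thus writes a
multiple of one basis element as a sum of effective elements. Hence
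$\chi(c_y\cdot e^\lambda)$ is a nonzero multiple of $\ch Q(\mu)$ for some
$y\in D_\lambda\cap W^f$.

It remains to compare leading terms. The weight $y\cdot\lambda$ is dominant by
(\ref{dom}). As $c_y$ is right $W_\lambda$-invariant, every element of
$yW_\lambda$ has coefficient $1$ in $c_y$. Any other $z$ occurring in $c_y$
contributes a multiple of $\chi(e^{z'\cdot\lambda})$, where $z'\le z$ is the
shortest element of $W_fz$. This is zero unless $z'\cdot\lambda\in X_+$, and
$|z'\cdot\lambda|\le|z\cdot\lambda|<|y\cdot\lambda|$ by \ref{length}. Therefore
$$
\chi(c_y\cdot e^\lambda)\in|W_\lambda|\ch V(y\cdot\lambda)
+\operatorname{span}\{\ch V(\nu)\mid\nu\in X_+,\ |\nu|<|y\cdot\lambda|\}.
$$
By \ref{tilting}(ii), $y\cdot\lambda=\mu$ and the multiple is $|W_\lambda|$. Since
$x$ and $y$ both lie in $D_\lambda$, we have $y=x$. $\square$

\section{Right cells and tensor ideals.}

\subsection{}\label{cells}
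The preorder $\le_R$ is generated by the relations $y\le_Rx$ in which $c_y$
occurs in $c_x(1+s)$ for some $s\in S$, see \cite{KL}. So for closed $\Omega$ the
span of the $c_x$, $x\in\Omega$, is a right ideal of $\BQ W$. By \ref{KL},
$xs\le_Rx$ whenever $xs>x$. So if $\Omega$ is closed and contains $w$, it also
contains the longest element of $wW_\lambda$.

\subsection{Main Theorem}
{\em If $\Omega\subset W$ is closed, then $\cQ_\Omega$ is a tensor ideal.}

{\bf Proof.} Let $I$ be the right ideal spanned by the $c_x$, $x\in\Omega$. By
\ref{linear}, $J=\chi(I\cdot\BQ[X])$ is an ideal of $\cA$. Every weight is
$W$-conjugate to an element of $\oC$, so
$$
I\cdot\BQ[X]=\sum_{\lambda\in\oC}I\cdot e^\lambda
=\sum_{\lambda\in\oC}I\sigma_\lambda\cdot e^\lambda.
$$
By $I\sigma_\lambda\subset I$ and (\ref{inv}), this space is spanned by the
$c_x\cdot e^\lambda$ with $\lambda\in\oC$ and $x\in\Omega\cap D_\lambda$. By
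\ref{cells}, the corresponding weights $x\cdot\lambda$ are exactly those of
$\bigcup_{w\in\Omega}\oC_w$. Proposition \ref{walls} now gives
$$
J=\operatorname{span}\Bigl\{\ch Q(\mu)\Bigm|
\mu\in X_+\cap\bigcup_{w\in\Omega}\oC_w\Bigr\}.
$$
The $\ch Q(\mu)$ are linearly independent, so a tilting module lies in
$\cQ_\Omega$ if and only if its character lies in $J$. As $J$ is an ideal,
$\cQ_\Omega$ is stable under tensoring with tilting modules. It is stable under
direct summands by the Krull--Schmidt theorem. $\square$

\subsection{}
{\em Remark.} The same formulas prove the converse, stated in \cite[5.6]{O1}:
every tensor ideal $\tau$ has the form $\cQ_\Omega$. Let $K$ be the span of the
characters of objects of $\tau$. It is an ideal and contains the components of
its elements, so by \ref{transl}
$$
\chi(a\cdot e^0)\in K\ \Longrightarrow\ \chi(a\cdot e^\lambda)\in K
\ \Longrightarrow\ \chi(a\sigma_\lambda\cdot e^0)\in K.
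$$
Put $\Omega=\{x\mid\chi(c_x\cdot e^0)\in K\}$. Each $s\in S$ generates some
$W_\lambda$. For $s\in W_f$ take minus the corresponding fundamental weight. For
the remaining $s$ take a dominant weight whose value on the highest coroot is
$l-h+1\ge2$; one exists because the coefficients of that coroot include $1$, or
both $2$ and $3$. Taking $a=c_x$ and using \ref{soergel} and (\ref{vanish}), we
see that $\Omega$ is closed. For $x\in D_\lambda$ we have
$c_x\sigma_\lambda=|W_\lambda|c_x$, so $\chi(c_x\cdot e^\lambda)\in K$ if and only
if $x\in\Omega$. By \ref{walls}, $\tau=\cQ_\Omega$.

\end{document}
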